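# Exact weak-coupling phase diagram of a polaron in the non-abelian Aubry-André-Harper model with *p*-wave superfluidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a mobile impurity weakly coupled to the half-filled non-abelian Aubry-André-Harper chain. All particle-hole excitations are kept, and the estimates hold on arbitrarily long Fibonacci rings. We prove that the ground polaron state has two phases, separated by the line $V_0=t+\Delta$. Below this line the polaron is extended and its energy is analytic, even where the background states are critical. The weakly-localized phase reported from the Chevy ansatz is therefore absent at half filling and weak coupling. Above the line, an arbitrarily weak interaction $U$ localizes the impurity at the nodes of the quasi-periodic potential. The energy then contains an additional binding term $-U^2/4t_d$, where $t_d$ is the impurity hopping amplitude.

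## I. Introduction

A mobile impurity is dressed by the excitations of its host, and the resulting polaron can serve as a probe of that host. Quasi-periodic lattices offer a sharp test of this idea, since their localization transitions occur at known parameters. An important example is the non-abelian Aubry-André-Harper (AAH) model, with hopping $t$, $p$-wave pairing $\Delta$ and quasi-disorder strength $V_0$. Its states are found to be extended for $V_0<|t-\Delta|$, critical for $|t-\Delta|<V_0<t+\Delta$, and localized for $V_0>t+\Delta$ [1]. The last boundary is also a topological transition [2].

Bai *et al.* [3] placed an impurity in this model, following earlier work on the abelian chain [4]. They used the Chevy ansatz [5], which keeps one particle-hole pair, on up to 89 sites. They reported a polaron transition at each boundary of the background, with a weakly-localized polaron in the critical region. Other studies, largely numerical, concern impurities in band insulators [6], Anderson insulators [7] and random Kitaev chains [8], and self-trapping by defect binding in a Mott insulator [9]. Rigorous ground-state localization is known for the interacting Aubry-André chain with a large potential [10]. Extended ground states are known for one-body operators with a small potential [11]. We are not aware of an exact determination of the polaron phase diagram.

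The purpose of this work is to give one at weak coupling, for every $\Delta>0$ and every $V_0\ne t+\Delta$. Our results are summarized below. Here $L$ is the length of the system and $\chi$ is the usual second-order coefficient, defined in Eq. (7).

| Region | Background | Inverse participation ratio | Polaron energy, $L\to\infty$ |
|---|---|---|---|
| $V_0<\lvert t-\Delta\rvert$ | extended | $\le5/L$ | $U-\chi U^2+O(U^3)$ |
| $\lvert t-\Delta\rvert\le V_0<t+\Delta$ | critical | $\le5/L$ | same analytic function |
| $V_0>t+\Delta$ | localized | $\ge cU$ | $U-(\chi+1/4t_d)U^2+o(U^2)$ |

Section II defines the model. Section III sets up an exact particle-hole description and states the theorems. Sections IV and V treat the extended and localized polaron. Section VI compares the results with Ref. [3].

## II. The model

With $\mathbf c_n=(c_{n\uparrow},c_{n\downarrow})$ and a single impurity $d_n$, the Hamiltonian is [3]

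$$
\begin{aligned}
\mathcal H={}&\sum_{n=1}^L\Big[\big(\mathbf c^\dagger_{n+1}(t\sigma_z-i\Delta\sigma_y)\mathbf c_n+\text{H.c.}\big)+V_n\mathbf c_n^\dagger\sigma_z\mathbf c_n\Big]\\
&+\sum_{n=1}^L\Big[U\,\mathbf c_n^\dagger\mathbf c_n\,d_n^\dagger d_n+t_d\big(d^\dagger_{n+1}d_n+\text{H.c.}\big)\Big].
\end{aligned}\tag{1}
$$

Here $t,\Delta,t_d,U>0$ and $V_n=2V_0\cos\theta_n$, with $\theta_n=\theta+\omega n$. The ring has Fibonacci length $L=F_l$, and $\omega=2\pi F_{l-1}/F_l$. We write $N$ for the number of fermions, so that half filling is $N=L$.

Distances are measured on the ring, and $c,C$ denote positive constants independent of $L,\theta,U$. Since $\omega/2\pi$ has bounded partial quotients,

$$|e^{ik\omega}-1|\ge c/|k|\qquad(k\notin L\mathbb Z).\tag{2}$$

For fixed $V_0>0$, applying this with $k=2(n-m)$ gives

$$|V_n|+|V_m|\ge c/|n-m|\qquad(0<|n-m|<L/2).\tag{3}$$

If $|n-m|=L/2$, then $|V_n|=|V_m|$.

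## III. Exact particle-hole approach

### A. Particle and hole operators

Set $a_n,b_n=(c_{n\uparrow}\pm c_{n\downarrow})/\sqrt2$. In this basis the single-particle Hamiltonian is

$$\mathsf h=\begin{pmatrix}0&Q\\Q^T&0\end{pmatrix},\qquad Q=t_+S+t_-S^{-1}+V,\qquad t_\pm=t\pm\Delta,$$

where $Se_n=e_{n+1}$ shifts the site vectors and $V=\mathrm{diag}(V_n)$. Write $Q=O|Q|$ with $O$ real orthogonal. Put $f_x^+=e_x$ and $f_x^-=O^Te_x$, and define particle and hole operators by

$$b_x=\frac{\gamma_p(f_x^+)+\gamma_h^\dagger(f_x^+)}{\sqrt2},\qquad a_x=\frac{\gamma_p(f_x^-)-\gamma_h^\dagger(f_x^-)}{\sqrt2}.$$

All $\gamma$'s are linear in their argument. Their vacuum is the Fermi sea $|\mathrm{FS}\rangle$, with energy $E_{\rm FS}=-\mathrm{tr}|Q|$.

Let $\Psi_x$ be the state of the fermions when the impurity is at $x$. After the gauge change $d_n\to(-1)^nd_n$, it obeys $\Psi_{x+L}=(-1)^L\Psi_x$, and

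$$K\equiv\mathcal H-E_{\rm FS}+2t_d-U=K_0+UW,\qquad K_0=T+H_B.\tag{4}$$

Here $T=t_d\nabla^T\nabla$, with $(\nabla\Psi)_x=\Psi_{x+1}-\Psi_x$, and $H_B=\gamma_p^\dagger|Q|\gamma_p+\gamma_h^\dagger|Q|\gamma_h$. The operator $W$ acts on $\Psi_x$ as $W_x=\sum_{s=\pm}\mathcal W_s(f_x^s)$, where

$$\mathcal W_s(f)=\tfrac12\big[\gamma_p^\dagger\gamma_p-\gamma_h^\dagger\gamma_h+s(\gamma_p^\dagger\gamma_h^\dagger+\gamma_h\gamma_p)\big]\ge-\tfrac12\|f\|^2\tag{5}$$

and every $\gamma$ is evaluated at $f$. Exchanging $\gamma_p$ and $\gamma_h$ reverses the sign of $W$, so the results extend to $U<0$.

### B. Quasi-particle properties of the polaron state

For a normalized state we define

$$p_x=\|\Psi_x\|^2,\quad z_x=\langle\mathrm{FS}|\Psi_x\rangle,\quad\mathcal Z=\sum_x|z_x|^2,\quad\alpha_{\rm IPR}=\sum_xp_x^2.\tag{6}$$

The polaron energy $E_P$ is $U$ plus the lowest eigenvalue of $K$ at the given $N$. The second-order coefficient is $\chi=\lim_{\eta\downarrow0}\lim_{L\to\infty}\chi_{\eta,L}$, with

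$$\chi_{\eta,L}=\frac1L\sum_{x=1}^L\sum_{y\in\mathbb Z}\int_0^\infty\! d\tau\,e^{-\eta\tau}(e^{-\tau T})_{xy}\langle\mathrm{FS}|W_xe^{-\tau H_B}W_y|\mathrm{FS}\rangle\ge0.\tag{7}$$

The existence of these limits is shown in Sec. V B.

**Theorem 1 (extended polaron).** *Let $(V_0,\Delta)$ range over a compact subset of $\{\Delta>0,\ 0\le V_0<t+\Delta\}$. There are $U_0,L_0>0$ such that, for $U<U_0$, $L\ge L_0$ and all $\theta$, every ground state with $N=L$ satisfies*

$$p_x\le5/L,\qquad|z_x|^2/\mathcal Z\le5/L,\qquad\mathcal Z\ge1-CU^2.$$

*Moreover $E_P=U+E_0+O(L^{-2})$, where $E_0=-\chi_{0,L}U^2+O(U^3)$. As a function of $(V_0,\Delta)$, $E_0$ is analytic and uniformly bounded on a complex neighborhood independent of $L$.*

By Montel's theorem, every thermodynamic limit of $E_P$ is then analytic across $V_0=|t-\Delta|$.

**Theorem 2 (localized polaron).** *Let $V_0>t+\Delta$. There is $U_0>0$ such that, for $U<U_0$, $L\ge L_0(U)$ and all $\theta$, every ground state with $N\in\{L-1,L,L+1\}$ satisfies*

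$$\sum_xp_x\exp\!\big[c\min(Ur_x,\sqrt{r_x})\big]\le C.$$

*Here $r_x$ is the distance from $x$ to the set $\{n:|V_n|\le C/L\}$, which has a bounded number of sites. Moreover,*

$$\alpha_{\rm IPR}\ge cU,\qquad\mathcal Z\le1-c,\qquad E_P=U-\Big(\chi+\frac1{4t_d}\Big)U^2+o(U^2).$$

### C. Factorization of the background Hamiltonian

The following device is related to the chiral gauge and to Riedel's treatment of the almost Mathieu operator [12].

**Lemma 1.** *(a) If $V_0<t_+$, then $|Q|\ge g>0$ for all large $L$, locally uniformly in the parameters.*

*(b) If $V_0>t_+$, then $Q=G_1VG_2+O(e^{-cL})$. The matrix elements of $G_i$ and $G_i^{-1}$ are bounded by $Ce^{-c|x-y|}$.*

*Proof.* Let $v=\mathrm{diag}(e^{i\theta_n})$, $q=e^{i\omega}$ and $w=v^{-1}S$. Then $vwv^{-1}=qw$, and

$$Q=v(V_0+t_+w)+v^{-1}\big(V_0+t_-(qw)^{-1}\big).\tag{8}$$

(a) Write $Q=v[1+v^{-2}R(w)](V_0+t_+w)$, where $R(\zeta)=[V_0+t_-/(q\zeta)]/(V_0+t_+\zeta)$. Then

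$$\|(v^{-2}R(w))^j\|\le\max_{|\zeta|=1}\prod_{i=0}^{j-1}|R(q^{2i}\zeta)|.$$

By Jensen's formula, $\ln|R|$ has mean $\ln[\max(V_0,|t_-|)/t_+]<0$. It is therefore bounded above by a continuous function of negative mean. At the limiting irrational frequency, unique ergodicity gives a $j$ for which the product is at most $1/4$. By continuity it is at most $1/2$ for large $L$ and nearby parameters. The Neumann series then bounds $Q^{-1}$.

(b) Expand

$$\ln\Big(1+\frac{t_-}{V_0q\zeta}\Big)-\ln\Big(1+\frac{t_+\zeta}{V_0}\Big)=\sum_{k\ne0}\xi_k\zeta^k,$$

and set

$$G_1(\zeta)=\exp\sum_{0<|k|<L/2}\frac{\xi_k\zeta^k}{q^k-q^{-k}},\qquad G_2(\zeta)=\frac{1+t_+\zeta/V_0}{G_1(\zeta/q)}.$$

The $\xi_k$ decay exponentially. By Eq. (2), $G_i^{\pm1}$ are uniformly bounded and analytic in a fixed annulus around $|\zeta|=1$. Since $w$ shifts by one site, the matrices $G_i^{\pm1}(w)$ decay as claimed. Finally,

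$$G_1(w)(v+v^{-1})G_2(w)=vG_1(w/q)G_2(w)+v^{-1}G_1(qw)G_2(w).$$

Multiplied by $V_0$, this is Eq. (8) up to the omitted terms with $|k|\ge L/2$. ∎

## IV. The extended polaron

We now prove Theorem 1.

### A. The exact self-energy

By Lemma 1(a), $|Q|$ and $O=Q|Q|^{-1}$ continue analytically to an $L$-independent complex neighborhood of the parameters $(\theta,V_0,\Delta)$. There $W$ is bounded and $\mathrm{Re}\,|Q|\ge g/2$.

Let the impurity move on $\mathbb Z$, coupled to the fermions at $x$ mod $L$. The ring problem is the restriction to periodic or antiperiodic states. Let $K^\perp$ be the compression of $K$ to states orthogonal to $|\mathrm{FS}\rangle$, so that $\mathrm{Re}\,K^\perp\ge g/2-CU$. Eliminating these states gives, for $|E|\le g/8$,

$$X(E)=T-\Sigma(E)-E,\qquad\Sigma_{xy}=U^2\langle\mathrm{FS}|W_x(K^\perp-E)^{-1}_{xy}W_y|\mathrm{FS}\rangle.$$

Conjugation by $e^{\pm\kappa x}$ changes $K^\perp$ by $O(\kappa)$. This is the Combes-Thomas argument [13], and it gives $|\Sigma_{xy}|\le CU^2e^{-\kappa|x-y|}$ for small $\kappa$. The kernel is symmetric because $K$ is real for real parameters. By translation covariance, $\Sigma_{x,x+j}$ is an analytic function of $\theta_x$.

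For a periodic function $u_x=\sum_{k\in\mathbb Z_L}\hat u_ke^{ik\omega x}$, put $\|u\|_\varrho=\sum_k|\hat u_k|e^{\varrho|k|}$ and $\bar u=\hat u_0$. This is a translation-invariant algebra norm. For some $\varrho_0>0$ we have

$$\|\Sigma_{\cdot,\cdot+j}\|_{\varrho_0}\le CU^2e^{-\kappa|j|}.\tag{9}$$

### B. The wave function

We solve $(T-\Sigma-\lambda)u=0$ by a Newton iteration of the kind developed by Kozlov [11] and by Levi, Moser and de la Llave [14].

Given $(u,\lambda)$, let $\mathcal R=(T-\Sigma-\lambda)u$ be the error. Let $Y=u(T-\Sigma-\lambda)u$, where $u$ acts by multiplication. Since $Y$ is symmetric, summation by parts gives

$$Y=\nabla^TA\nabla+u\mathcal R,\qquad A_{xy}=-\sum_{m\le\min(x,y)}\ \sum_{n>\max(x,y)}Y_{mn}.\tag{10}$$

The $j$th diagonal of $Y$ contributes $j^2$ shifted multiplication operators to $A$. For $u$ near 1 and $\varrho\le\varrho_0$, Eq. (9) therefore gives $\|A-t_d\|\le C(\|u-1\|_\varrho+U^2)$. This holds both in the norm $\|\cdot\|_\varrho$ and on $\ell^2$.

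Choose $\mu=\overline{u\mathcal R}/\overline{u^2}$ and solve

$$\nabla^TA\nabla\xi=\mu u^2-u\mathcal R,\qquad\bar\xi=0.$$

The right side has zero mean, so $\nabla^T$ can be inverted up to a constant. We fix that constant so that the mean vanishes again after $A^{-1}$ is applied, which is possible because $A$ is close to $t_d$. We then invert $\nabla$. By Eq. (2), $\|\xi\|_{\varrho-\eta}\le C\eta^{-2}\|\mathcal R\|_\varrho$.

By Eq. (10), the new pair $(u(1+\xi),\lambda+\mu)$ has error $(\mathcal R-\mu u)\xi$. Its norm is at most $C\eta^{-2}\|\mathcal R\|_\varrho^2$.

Start from $(1,0)$, whose error is $O(U^2)$, and use $\eta=2^{-i-2}\varrho_0$ at step $i$. For small $U$ the iteration converges, uniformly in $L$ and in the complex parameters. The limit is analytic in those parameters, with

$$\|u-1\|_{\varrho_0/2}\le CU^2,\qquad\lambda(E)=-\overline{\Sigma(E)1}+O(U^4).$$

By Rouché's theorem, $E=\lambda(E)$ has a unique root $E_0$ in $|E|<g/8$. It is analytic, and real for real parameters. Expanding the resolvent gives $E_0=-\chi_{0,L}U^2+O(U^3)$.

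### C. The inverse participation ratio

The ground energy $E$ of $K$ lies between $-CU$ and $t_d\pi^2/L^2$. Thus $X(E)\ge0$ on the ring, and $X(E)z=0$.

Write $z=u\phi$. Equation (10) at $E_0$, together with $\partial_E\Sigma=O(U^2)$, gives

$$\langle u\phi,X(E)u\phi\rangle=[1+O(U^2)]\,t_d\|\nabla\phi\|^2-[1+O(U^2)](E-E_0)\|\phi\|^2.$$

This form is nonnegative for every $\phi$ and vanishes for the ground state. Testing with the lowest free wave gives $0\le E-E_0\le[1+O(U^2)]t_d\pi^2/L^2$. The ground state therefore has $\|\nabla\phi\|\le[1+O(U^2)]\pi\|\phi\|/L$, and

$$\max_x|\phi_x|^2\le\frac{\|\phi\|^2}L+\|\phi\|\,\|\nabla\phi\|\le\frac{1+\pi+O(U^2)}L\|\phi\|^2.$$

The rest of the state is $-U(K^\perp-E)^{-1}W(z\otimes|\mathrm{FS}\rangle)$. Its norm is at most $CU\|z\|$, and its component at each site is at most $CU\max|z_x|$. This proves Theorem 1. ∎

## V. The localized polaron

For $V_0>t_+$, a small value of $|V_m|$ produces a low-lying fermion mode near $m$. The impurity can bind to a hole in this mode, at an energy cost proportional to $|V_m|$. This linear cost outweighs the kinetic energy of confinement at every scale.

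In this section, $o(1)$ refers to $U\to0$, uniformly in $\theta$, in $L\ge L_0(U)$ and in the scale considered. The symbol $O(\delta^\infty)$ means $O(\delta^j)$ for every $j$. The support of a many-body state always refers to the impurity coordinate.

We use two standard estimates.

- *Sylvester bound* [15]. Let $A,B$ be Hermitian. If the spectrum of $B$ lies in an interval, and that of $A$ is at distance at least $\gamma$ from this interval, then $\|X\|\le\|AX-XB\|/\gamma$.
- *IMS formula* [13]. If real weights obey $\sum_j\zeta_j(x)^2=1$, then $\langle K\rangle_\Psi\ge\sum_j\langle K\rangle_{\zeta_j\Psi}-C\sum_{x,j}|\nabla\zeta_j(x)|^2(p_x+p_{x+1})$.

### A. Low-lying modes of the background

Let $\Lambda(\sigma)=\{n:|V_n|\le\sigma\}$. By Eq. (3), its points are separated by at least $\min(c/\sigma,L/2)$.

Let $\Pi_\delta=\Pi_\delta^+$ and $\Pi^-_\delta$ be the spectral projectors of $|Q|$ and $|Q^T|$ on $[0,\delta]$. Then $\|\Pi_\delta f_x^\pm\|=\|\Pi_\delta^\pm e_x\|$.

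For a large constant $D$, let $\rho(x)$ be the distance to $\Lambda(D\delta)$. Divide the ring into *cells* by assigning each site to a nearest point of this set.

**Lemma 2.** *There are $D,\kappa,\delta_1>0$ such that the following hold for $L^{-5}\le\delta\le\delta_1$.*

*(a) $\|e^{\kappa\rho}\Pi^\pm_\delta\|\le C$. If $\Lambda(D\delta)$ is empty, then $\Pi_\delta^\pm=0$.*

*(b) Let $\tilde M$ be $M=Q^TQ$ with the elements between different cells deleted. Each block has at most one eigenvalue below $4\delta^2$. If $\tilde\Pi$ projects on these eigenvalues, then $(M-\tilde M)\Pi_\delta$ and $(1-\tilde\Pi)\Pi_\delta$ are $O(\delta^\infty)$. The same holds for $QQ^T$ and $\Pi_\delta^-$.*

*(c) $\Pi_\delta^\pm J\Pi_\delta^\pm=O(\delta^\infty)$ for every bounded real antisymmetric nearest-neighbor matrix $J$.*

*Proof.* (a) Put $n_\pm=\|e^{\kappa\rho}\Pi_\delta^\pm\|$. For small $\kappa$, conjugation by $e^{\kappa\rho}$ keeps $G_i^{\pm1}$ bounded and keeps the remainder in Lemma 1(b) exponentially small. Splitting the sites into $\Lambda(D\delta)$ and its complement gives

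$$n_+\le C\|e^{\kappa\rho}G_2\Pi_\delta\|\le C+\frac C{D\delta}\|e^{\kappa\rho}VG_2\Pi_\delta\|\le C+\frac CD(n_-+n_+).$$

The last step uses $Q\Pi_\delta=\Pi^-_\delta Q\Pi_\delta$ and $\|Q\Pi_\delta\|\le\delta$. Add the corresponding inequality for $n_-$ and take $D$ large. If the set is empty, the same argument applies without the weight and without the first constant.

(b) Let $B$ be supported in the cell of $n$, with $(G_2B)_n=0$. Then $G_2B$ is $O(\delta^\infty)\|B\|$ on $\Lambda(D\delta)$, so $\|QB\|\ge cD\delta\|B\|\ge2\delta\|B\|$. The min-max principle gives the first claim.

The matrix $M-\tilde M$ is supported near cell boundaries, where $\rho\ge c\delta^{-1/5}$. Hence $(M-\tilde M)\Pi_\delta=O(\delta^\infty)$ by (a). The Sylvester bound gives the remaining claim.

(c) By (a), we may delete the elements of $J$ between cells. By (b), we may then insert $\tilde\Pi$ on both sides. Each cell contributes at most one real vector $B$, and $\langle B,JB\rangle=0$. ∎

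Let $\varphi_m$ be the larger of the real and imaginary parts of $G_2^{-1}e_m$, normalized. It decays exponentially away from $m$, and

$$\|Q\varphi_m\|\le C|V_m|+Ce^{-cL}.\tag{11}$$

There is a similar vector $\varphi_m^-$ for $Q^T$.

**Lemma 3.** *Let $\sigma\ge1/L$ be small, $\sigma^3\le|V_m|\le\sigma$ and $\delta=\sigma^{9/10}$. Let $\varphi$ be a real unit vector decaying exponentially away from $m$, with $\|Q\varphi\|\le C\sigma$. Define*

$$\psi=\frac{\Pi_\delta\varphi}{\|\Pi_\delta\varphi\|},\qquad\Pi_{\rm far}=\Pi_\delta-|\psi\rangle\langle\psi|,\qquad\varepsilon=\langle\psi,|Q|\psi\rangle.$$

*(a) $c|V_m|\le\varepsilon\le C\sigma$ and $(|Q|-\varepsilon)\psi=O(\sigma^\infty)$. Also $\psi=\varphi+O(\sigma^{1/10})$ and $O\psi=\pm\varphi_m^-+O(\sigma^{1/10})$.*

*(b) $\Pi_{\rm far}f_x^\pm=O(\sigma^\infty)$ for $|x-m|\le c/\delta$.*

*(c) $(\Pi_\lambda-\Pi_{\lambda/2})f_x^\pm=O(\lambda^\infty)$ for $\delta\le\lambda\le\delta_1$ and $|x-m|\le c/\lambda$.*

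*Proof.* We have $\|(1-\Pi_\delta)\varphi\|\le C\sigma/\delta$ and $\varepsilon\le\|Q\psi\|\le C\sigma$.

Apply Lemma 2(a) at the scale $\delta'=|V_m|/2D$. The set $\Lambda(D\delta')$ omits $m$, so it lies at distance at least $c/\sigma$ from $m$. Hence $\Pi_{\delta'}\varphi=O(\sigma^\infty)$, which gives the lower bound on $\varepsilon$.

By Lemma 2(b), the restriction of $\Pi_\delta$ to vectors supported in the cell of $m$ has rank one up to $O(\sigma^\infty)$. Applying it to $\varphi$ identifies its range with the span of $\psi$. Thus $\Pi_{\rm far}$ is $O(\sigma^\infty)$ on this cell.

In particular, $\Pi_{\rm far}M\psi\propto\Pi_{\rm far}M\varphi=O(\sigma^\infty)$. So $\psi$ is an eigenvector of $M$, and hence of $|Q|$, to this accuracy.

Up to $O(\sigma^\infty)$, the vector $O\psi$ equals $Q\psi/\varepsilon\propto\Pi_\delta^-Q\varphi$. The rank-one property for $Q^T$ identifies it with $\pm\Pi^-_\delta\varphi_m^-/\|\Pi^-_\delta\varphi_m^-\|$. This proves (a) and (b).

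For (c), use the cells at scale $\lambda$. The block of $m$ has one eigenvalue below $\lambda^2/10$, as seen by testing with $\varphi$. Its other eigenvalues are at least $4\lambda^2$. Apply the Sylvester bound to the interval $[\lambda^2/4,\lambda^2]$, and repeat for $Q^T$. ∎

**Lemma 4.** *Let $\sigma\ge1/L$ be small. Suppose $\sigma^3\le|V_m|\le\sigma$ along a segment $[\theta,\theta']$ of length at most $C\sigma$. With primes denoting values at $\theta'$,*

$$\big\||Q'|-|Q|\big\|\le C\sigma,\qquad\|f_x'^{\,\pm}-f_x^\pm\|\le C\sigma\quad\text{for }|x-m|\le C\sigma^{-5/6}.$$

*Proof.* Let $\tau=\sigma^4$. Let $s$ be a smooth odd function with $s(E)=1$ for $E\ge1$. In an eigenbasis of $\mathsf h$, the derivative $\partial_\theta s(\mathsf h/\tau)$ has elements

$$\frac{s(E/\tau)-s(E'/\tau)}{E-E'}\,(\partial_\theta\mathsf h)_{EE'}.$$

The part with $|E|,|E'|\le2\tau$ has norm at most $C/\tau$, because $s'$ is smooth and compactly supported.

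Split the rest into shells $\lambda/2<\max(|E|,|E'|)\le\lambda$, with $\lambda=2^j\tau$ and $j\ge2$. In each shell the nonzero elements lie in at most four rectangular blocks. On each block the numerator depends on only one energy, and $E,E'$ lie on opposite sides of a gap of width $\lambda/4$.

The commutator $[\mathsf h,\partial_\theta\mathsf h]$ is block diagonal, real, antisymmetric and nearest-neighbor. Two applications of the Sylvester bound and Lemma 2(c) show that the shell contributes $\lambda^{-2}O(\lambda^\infty)$. The finitely many shells with $\lambda>\delta_1$ are bounded directly. The sum over all shells is therefore bounded.

It follows that $\partial_\theta[\mathsf h\,s(\mathsf h/\tau)]$ is bounded. Since $\mathsf h\,s(\mathsf h/\tau)=|\mathsf h|+O(\tau)$, this gives the first estimate.

For the stated $x$, Lemma 2(a) gives $\Pi_{2\tau}^\pm e_x=O(\sigma^\infty)$ along the segment. On these site vectors, $s(\mathsf h/\tau)$ therefore has a bounded derivative and agrees with $\mathrm{sgn}\,\mathsf h$ up to $O(\sigma^\infty)$. The off-diagonal blocks of $\mathrm{sgn}\,\mathsf h$ are $O$ and $O^T$, which gives the second estimate. ∎

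### B. The polaron energy and residue

Let $E_*$ be the lowest eigenvalue of $K$, minimized over all $\theta$ and all $N$. Put $\delta_0=U^{5/4}$.

**Lemma 5.** *(a) $E_*=-(\chi+1/4t_d)U^2+o(U^2)$.*

*(b) $K\ge E_*+U^2/5t_d$ on states supported farther than $1/U$ from $\Lambda(D\delta_0)$.*

*(c) Every normalized state with $\langle K\rangle\le E_*+U^2/10t_d$ has $\langle K_0\rangle\le CU^{4/3}$ and $\mathcal Z\le1-c$.*

*Proof.* **A priori bound.** Let $\nu_\delta(x)=\frac12\sum_s\|\Pi_\delta f_x^s\|^2$, for $1/L\le\delta\le\delta_1$. By Lemma 2, $\nu_\delta\le Ce^{-2\kappa\rho}$. Its sum over the sites within $c/\delta$ of the center of a cell is at most $1+O(\delta^\infty)$.

At such a site, summing $\nabla p$ toward both sides of the cell and averaging over the endpoints gives

$$p_x\le C\delta\|\Psi\|_{\rm cell}^2+\|\Psi\|_{\rm cell}\|\nabla\Psi\|_{\rm cell}.$$

Therefore

$$\sum_x\nu_\delta(x)p_x\le C\delta\|\Psi\|^2+(1+C\delta)\|\Psi\|\,\|\nabla\Psi\|.\tag{12}$$

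Now split $f_x^s$ into its parts below and above $\delta$. For normalized $\Psi$ and either species, Eq. (12) gives

$$\sum_x\|\gamma(f_x^s)\Psi_x\|^2\le C(\delta+\langle K_0\rangle/\delta).$$

This is trivially true for $\delta>\delta_1$ as well. Optimizing $\delta$ and using Eq. (5), we obtain

$$|\langle W\rangle|\le C(\langle K_0\rangle+L^{-2})^{1/4}.\tag{13}$$

Hence $\langle K\rangle\le U^2$ implies $\langle K_0\rangle\le CU^{4/3}$. It suffices to consider such states.

**Elimination of the higher modes.** Let $P$ project on states with no excitation above $\delta_0$. Write $\Psi=\Phi+\Xi$ with $\Phi=P\Psi$. On the range of $1-P$ we have $K_0\ge\delta_0$. Thus $\|\Xi\|=o(1)$, and Eq. (13) gives

$$\langle K\rangle_\Psi=\langle K\rangle_\Phi+2U\,\mathrm{Re}\langle\Xi,W\Phi\rangle+[1+O(U^{1/16})]\langle K_0\rangle_\Xi.\tag{14}$$

We claim that

$$\|K_0^{-1/2}(1-P)W\Phi\|^2=\chi+o(1).\tag{15}$$

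Let $\mu$ be the spectral measure of $K_0$ in the vector $(1-P)W\Phi$. A unit vector $\Xi'$ with spectral support in $K_0\le\lambda$ contains only modes below $\lambda$, and $\|\nabla\Xi'\|\le C\sqrt\lambda$. For $\lambda\ge\delta_0$, normal ordering therefore gives

$$|\langle\Xi',W\Phi\rangle|\le C\sum_x\nu_\lambda(x)\|\Xi'_x\|\,\|\Phi_x\|.$$

By Eq. (12), $\mu([0,\lambda])\le C\lambda^{1/2}(\lambda+U^{2/3})$. Since $\mu$ is supported in $\lambda\ge\delta_0$, replacing $K_0$ by $K_0+\eta$ in Eq. (15) costs $O(\eta^{1/2}+U^{1/24})$.

Fix $\eta$. Let $r$ be a continuous cutoff that vanishes near 0 and equals 1 above $\eta'$. Replace $(1-P)W$ by the pair-creation term of Eq. (5), with $f$ replaced by $r(|Q|)f$. By Eq. (12), the vector changes by $O(\sqrt{\eta'})+o(1)$.

Next write $(K_0+\eta)^{-1}=\int_0^\infty e^{-\tau(K_0+\eta)}d\tau$. The energy of the low modes already present in $\Phi$ can be dropped, since $\langle H_B\rangle_\Phi=o(1)$. What remains is the expectation in $\Phi$ of the impurity kernel

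$$\frac14\int_0^\infty d\tau\,e^{-\eta\tau}(e^{-\tau T})_{xy}\sum_{s,s'}ss'\big\langle f_x^s,r(|Q|)^2e^{-\tau|Q|}f_y^{s'}\big\rangle^2.$$

The brackets are matrix elements of continuous functions of $\mathsf h$. Approximate these functions uniformly by polynomials, and use the summability of $e^{-\tau T}$. The kernel is then approximated in norm by a finite-range kernel whose entries are trigonometric polynomials in $\theta_x$.

Since $\|\nabla\Phi\|=o(1)$, we may replace $\Phi_y$ by $\Phi_x$. Summation by parts and Eq. (2) remove every nonconstant harmonic. The constant terms converge as $L\to\infty$ and do not depend on $\Phi$ or $\theta$.

Letting $\eta'\to0$, and applying the same argument to the uniform state, identifies the result as $\lim_L\chi_{\eta,L}$. The $O(\eta^{1/2})$ estimate gives convergence as $\eta\to0$ and proves Eq. (15). In the gapped region, the same polynomial approximation applies without a cutoff and shows that $\chi_{0,L}\to\chi$.

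Completing the square in Eq. (14) now gives

$$\langle K\rangle_\Psi\ge\langle K\rangle_\Phi-\chi U^2-o(U^2).\tag{16}$$

Equality holds to this order for $\Xi=-UK_0^{-1}(1-P)W\Phi$, whose norm is $o(1)$.

**The low modes.** By Eq. (5), $PWP\ge-\nu_{\delta_0}$. With $k=\|\nabla\Phi\|$, Eq. (12) gives

$$\langle K\rangle_\Phi\ge t_dk^2-[1+o(1)]Uk-o(U^2)\ge-\frac{U^2}{4t_d}-o(U^2).$$

For the matching upper bound, choose $\theta$ with $|V_m|=U^3$. Take $\psi$ from Lemma 3 with $\sigma=U^3$ and $\varphi=\varphi_m$, and put

$$\Phi_x\propto e^{-U|x-m|/2t_d}\,\gamma_h^\dagger(\psi)|\mathrm{FS}\rangle.$$

The hole creates the potential $-\frac U2[\psi_x^2+(O\psi)_x^2]$. Its total weight is $-U$, and it is concentrated near $m$ by Lemma 3(a). Thus $\langle K\rangle_\Phi=U^2/4t_d-U^2/2t_d+o(U^2)$, which proves (a).

In case (b), $\nu_{\delta_0}\le Ce^{-2\kappa/U}$ on the support, so Eq. (16) gives the claim.

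For (c), let $y$ be the norm of the part of $\Phi$ orthogonal to $|\mathrm{FS}\rangle$. Since $W_x$ has zero vacuum expectation, Eq. (12) gives

$$\langle K\rangle_\Phi\ge t_dk^2-CU(\delta_0+k)^{1/2}(\delta_0+yk)^{1/2}\ge-CU^2[y+o(1)].$$

The hypothesis and Eq. (16) require $\langle K\rangle_\Phi\le-U^2/8t_d$. Hence $y\ge c$. ∎

### C. Confinement at all scales

Let $c_*\le\min(1,1/5t_d)$ be a small constant, fixed below. Define

$$\sigma_0=D\delta_0,\qquad\sigma_k=4^{-k}U^2\ \ (k\ge1),\qquad g_k=c_*4^{-k}U^2\ \ (k\ge0).$$

We prove the following statement for every $k$ with $\sigma_k\ge1/L$.

> $(\mathrm C_k)$ For every $\theta$, $K\ge E_*+g_k$ on states supported farther than $1/U$ from $\Lambda(\sigma_k)$.

Lemma 5(b) gives $(\mathrm C_0)$. The next lemma is an Agmon estimate [13].

**Lemma 6.** *Assume $(\mathrm C_0),\dots,(\mathrm C_k)$. Let $\Psi$ be a normalized eigenvector of $K$, on the ring or compressed to an interval, with eigenvalue $E\le E_*+2g_k/3$. Let $r_x=\mathrm{dist}(x,\Lambda(\sigma_k))$. Then*

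$$\sum_xp_x\exp\!\big[c\min(Ur_x,\sqrt{r_x})\big]\le C.$$

*The constants may depend on $c_*$. The result also holds if $K$ is changed by a term diagonal in $x$ of norm $o(g_k)$.*

*Proof.* Consider the region $r\le r_x\le4r$, with $r\ge2/U$. By Eq. (3), all sites within $1/U$ of it have $|V_n|>\max(\sigma_k,c/r)$. Some $(\mathrm C_j)$ with $j\le k$ then gives $K-E\ge c\min(U^2,1/r)$ on this region.

A dyadic partition in $r_x$ has IMS error $O(r_x^{-2})$. For $R=C/U$ with $C$ large, we obtain

$$K-E\ge c\min(U^2,1/r_x)$$

on all states supported in $r_x\ge R$.

Let $\zeta_x=\exp[c'\min(Ur_x,\sqrt{r_x})]$, multiplied by a cutoff that rises linearly from 0 at $r_x=R$ to 1 at $r_x=2R$. The eigenvalue equation gives

$$\langle\zeta\Psi,(K-E)\zeta\Psi\rangle=t_d\sum_x(\nabla\zeta)_x^2\,\mathrm{Re}\langle\Psi_x,\Psi_{x+1}\rangle.$$

For small $c'$, the contribution from $r_x\ge2R$ is absorbed by the lower bound. The remaining contribution is $O(U^2)$. Hence $\sum_x\min(U^2,1/r_x)\zeta_x^2p_x\le CU^2$, and reducing the exponent gives the claim. ∎

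**Lemma 7.** *Assume $(\mathrm C_0),\dots,(\mathrm C_k)$. Let $m\in\Lambda(\sigma_k)$ at phase $\theta$, and let $I=\{x:|x-m|\le2\sigma_k^{-5/6}\}$. Suppose the lowest energy $E_I$ of states supported in $I$, over all $N$, is at most $E_*+g_k/2$. Let $[\theta,\theta']$ be as in Lemma 4, with $\sigma\le C\sigma_k$.*

*Then there is a normalized state supported in $I$, with definite $N\in\{L-1,L,L+1\}$, such that*

$$\langle K(\theta')\rangle\le E_I-c|V_m(\theta)|+C|V_m(\theta')|+o(\sigma).\tag{17}$$

*Here $c,C$ are independent of $c_*$. The mean number of excitations outside one mode $\psi=\varphi_m(\theta')+o(1)$ is $o(1)$.*

*Proof.* Apply Lemma 3 at $\theta$, with $\varphi=\varphi_m(\theta')$. Remove the $\Pi_{\rm far}$ component from each $f_x^\pm$ with $x\in I$. Also remove the matrix elements of $|Q|$ between $\psi$ and $\Pi_{\rm far}$, which have rank at most two. These changes alter $K$ on $I$ by $O(\sigma^\infty)$.

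The far modes now decouple. Choose a ground state $\Psi$ of the modified operator with these modes empty and with definite $N$. Lemma 6 applies to it, with $r_x=|x-m|$.

Let $n_{\rm out}$ be the mean number of excitations above $\delta=\sigma^{9/10}$. Those above $\delta_0$ contribute at most $CU^{4/3}/\delta_0=o(1)$.

For an eigenmode $e$ of $|Q|$ with energy $\epsilon>\delta$, the modified operator satisfies

$$(K-E+\epsilon)\gamma(e)\Psi=-U[\gamma(e),W]\Psi,$$

where $E$ is its ground energy on $I$. Since $K-E\ge0$ there, a shell $\lambda/2<\epsilon\le\lambda$ contains on average at most

$$CU^2\lambda^{-2}\sum_{x,s}p_x\|(\Pi_\lambda-\Pi_{\lambda/2})f_x^s\|^2$$

excitations. For $2\delta\le\lambda\le2\delta_0$ this is $O(\lambda^\infty)$. Indeed, Lemma 3(c) covers $|x-m|\le c/\lambda$. Lemma 6 covers the remaining sites, because $U/\lambda\ge c\lambda^{-1/5}$. Summing the shells gives $n_{\rm out}=o(1)$.

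It follows that $|N-L|\le1$. By Lemma 5(c), the total particle and hole occupation $n_\psi$ of the mode $\psi$ satisfies $c\le n_\psi\le2$.

Use the same $\Psi$, expressed in the $\gamma$ operators, as a trial state at $\theta'$. Lemma 4 gives

$$\langle K(\theta')\rangle\le E_I+n_\psi\big(\langle\psi,|Q'|\psi\rangle-\varepsilon\big)+C\sigma\big(\sqrt{n_{\rm out}}+U\big)+O(\sigma^\infty).$$

By Lemma 3, $\varepsilon\ge c|V_m(\theta)|$. The vector $\xi=(1-\Pi_\delta)\varphi$ satisfies $\|\xi\|\le C\sigma^{1/10}$ and $\|Q'\xi\|\le C\sigma$. Since $\psi\propto\varphi-\xi$, Eq. (11) gives

$$\langle\psi,|Q'|\psi\rangle\le C|V_m(\theta')|+C\sigma^{11/10}.$$

This proves Eq. (17). ∎

**The induction step.** Take a state supported farther than $1/U$ from $\Lambda(\sigma_{k+1})$. Cut it into pieces of length $\sigma_k^{-5/6}$. The IMS error is $O(\sigma_k^{5/3})=o(g_k)$.

A piece farther than $1/U$ from $\Lambda(\sigma_k)$ has energy at least $E_*+g_k$, by $(\mathrm C_k)$. Any other piece lies in the interval $I$ of Lemma 7 around a site with $\sigma_{k+1}<|V_m|\le\sigma_k$.

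Suppose $E_I<E_*+g_k/2$ for such an interval. Take $\sigma=|V_m(\theta)|$, and move the phase until $|V_m(\theta')|=\sigma^2$. Since $K(\theta')\ge E_*$, Eq. (17) gives

$$E_I\ge E_*+c\sigma\ge E_*+c\,4^{-k-1}U^2.$$

We now fix $c_*\le c/2$, which makes this a contradiction. Every piece therefore has energy at least $E_*+g_k/2$. Subtracting the IMS error proves $(\mathrm C_{k+1})$.

### D. The ground state at fixed filling

It remains to show that, for every $\theta$ and $|N-L|\le1$, the ground energy of $K$ satisfies

$$E\le E_*+C/L.\tag{18}$$

Let $k$ be the last index with $\sigma_k\ge1/L$, and start at a phase where $E_*$ is attained. By the IMS formula, some interval of length $\sigma_k^{-5/6}$ supports a state of energy $E_*+O(L^{-5/3})$. By $(\mathrm C_k)$, this interval is within $1/U$ of a site $m\in\Lambda(\sigma_k)$.

Take $\sigma=C/L$. If necessary, shift the phase by $O(L^{-3})$ so that $|V_m|\ge\sigma^3$. This costs $O(L^{-2})$, because $\mathcal H$ and $E_{\rm FS}$ are Lipschitz in $\theta$ with constant $CL$.

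Translations change the phase by arbitrary multiples of $2\pi/L$. We can therefore choose $\theta'$ equivalent to the prescribed phase, with $c/L\le|V_m(\theta')|\le\sigma$ and no sign change of $V_m$ on the way. Lemma 7 supplies a state at $\theta'$ with energy at most $E_*+C/L$ and $|N-L|\le1$.

At most two fermions must be added or removed to reach the desired $N$. The phases $\theta_n$ are equally spaced, so there are two further sites $n$ with $|V_n|\le C/L$. By Eq. (3), they are at distance at least $cL$ from $m$ and from each other.

Let $A$ be $b(\varphi_n)=\sum_x\varphi_n(x)b_x$ or its adjoint. On states supported in $I$, Eq. (11) gives $\|[K,A]\|\le C/L$, and likewise for $A^\dagger$. Since $K\ge E_*$ and $\{A,A^\dagger\}=1$,

$$A^\dagger(K-E_*)A\le K-E_*+A^\dagger[K,A]+A[K,A^\dagger].$$

The modes $\varphi_n$ are almost free of excitations by Lemma 7. Applying one or two such operators therefore leaves a squared norm of at least $1/4-o(1)$. This proves Eq. (18).

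Finally, choose the largest index $j$ with $g_j\ge2C/L$, where $C\ge1$ is the constant in Eq. (18). Then $1/L\le\sigma_j\le C'/L$, and Lemma 6 gives the decay asserted in Theorem 2.

The set $\Lambda(C'/L)$ has a bounded number of sites, and at least half of the probability lies within $O(1/U)$ of it. The Cauchy-Schwarz inequality gives $\alpha_{\rm IPR}\ge cU$. Equation (18) and Lemma 5 give the energy and the residue bound. This proves Theorem 2. ∎

## VI. Conclusions

We have determined the weak-coupling ground-state phase diagram of a polaron in the half-filled non-abelian AAH model, without truncating the Hilbert space. The polaron localizes at the topological transition $V_0=t+\Delta$, where the fermion gap closes. Its energy has no singularity at the extended-to-critical transition $V_0=|t-\Delta|$. On the localized side, binding to a hole lowers the energy by $U^2/4t_d$ relative to ordinary second-order theory, a shift that radio-frequency spectroscopy could test.

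Theorem 2 confirms the localized phase of Ref. [3] at weak coupling and predicts where the impurity sits. For the parameters $L=89$ and $\theta=\pi/2L$ used there, $\theta_{36}=\pi/2$ mod $2\pi$, so $V_{36}=0$. The peak reported at $V_0=4t$ lies near $n=37$, in agreement with this node.

Theorem 1 rules out the weakly-localized phase at half filling and weak coupling. It does not settle the value $U=2t$ used in Ref. [3], since we have not evaluated $U_0$. The filling may also matter. The spectrum of $\mathsf h$ is symmetric, so in the gapped region there are exactly $L$ negative levels, whereas the basis of Ref. [3] fills $L-1$. The remaining hole occupies a band-edge state, which is sensitive to the onset of criticality. This is a possible origin of the reported phase, but we have not proved it.

The gapped region with one hole, strong coupling, and the line $V_0=t+\Delta$ itself remain open.
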